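\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\err{\mathop{\rm err}\nolimits}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{Fixed Points of Compact Groups on Spaces\\ with a Nonexpansive Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a connected metric space with a mean that is nonexpansive for the
maximum metric, and let $\Gamma$ be a compact group of isometries commuting
with the mean. The known constructions of a fixed point from a mean require
strict contraction in each variable. We remove that hypothesis: $\Gamma$ has
orbits of arbitrarily small diameter, and it has a fixed point if $X$ is
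compact or is a complete length space. The same argument gives an invariant
clique theorem for graphs. We also give a criterion for a nonexpansive mean to
generate symmetric means in any number of variables.
\end{abstract}

\section{Introduction and Basic Definitions}\label{sec1}

Let $(X,d)$ be a metric space. An operation $\mu : X^n \to X$ is
\emph{idempotent} if $\mu(x,\dots,x)=x$ for all $x$. It is
\emph{$\kappa$--Lipschitz}, for a constant $\kappa\geq 1$, if
$$
d\bigl(\mu(x_1,\dots,x_n),\mu(y_1,\dots,y_n)\bigr)\leq \kappa\max_i d(x_i,y_i),
$$
and \emph{nonexpansive} if this holds with $\kappa=1$. A \emph{cyclic mean} is
an idempotent operation in $n\geq 2$ variables that is invariant under their
cyclic shift. It is a \emph{symmetric mean} if it is invariant under all
permutations. For $n=2$ both notions say that $\mu(x,x)=x$ and
$\mu(x,y)=\mu(y,x)$, and the reader will lose little by keeping to that case.
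The study of spaces with means goes back to Aumann \cite{Au} and Eckmann
\cite{Ec}. Here are the usual sources of nonexpansive ones.
\medskip

\noindent
\underline{Midpoints.} The midpoint map of a CAT(0) space or of a Busemann
convex space is nonexpansive. So is the midpoint map of any reversible system
of paths in which two paths stay as close to each other as their endpoints are.
\medskip

\noindent
\underline{Holomorphic means.} On a Kobayashi hyperbolic complex manifold every
holomorphic mean is nonexpansive for the Kobayashi distance.
\medskip

\noindent
\underline{Monotone means.} On the interior of a closed pointed convex cone in
$\R^N$, every mean that preserves order and is homogeneous of degree one is
nonexpansive for Thompson's metric.
\medskip

\noindent
\underline{Polymorphisms.} Give the vertex set of a connected graph its path
metric. An operation is then nonexpansive exactly when it preserves the
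relation ``equal or adjacent''.
\medskip

Let a group $\Gamma$ act on $X$ by isometries. We call $\mu$ \emph{equivariant}
if $\gamma\mu(x_1,\dots,x_n)=\mu(\gamma x_1,\dots,\gamma x_n)$ for all
$\gamma\in\Gamma$, and we write
$$
D(x):=\sup_{\gamma\in\Gamma}d(x,\gamma x)
$$
for the diameter of the orbit of $x$. An \emph{$\varepsilon$--chain with $R$
steps} is a sequence $z_0,\dots,z_R$ with $d(z_{i-1},z_i)\leq\varepsilon$;
repetitions are allowed. The space $X$ is \emph{well--chained} if, for every
$\varepsilon>0$, any two points are joined by an $\varepsilon$--chain. Connected
spaces are well--chained, and for compact spaces the converse holds.

The fixed point theorem of Cartan and Bruhat--Tits finds a fixed point in a
complete CAT(0) space as the circumcenter of an orbit \cite[II.2]{BH}. When
uniform convexity is not available one can try to average over the orbit
instead. Es-Sahib and Heinich \cite{EH}, and Ando, Li and Mathias \cite{ALM},
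obtained symmetric means in many variables from a mean in two, by repeatedly
replacing each point of a configuration with the mean of the others. Navas
\cite{Na} developed this into a barycenter for measures, and Basso \cite{Ba}
proved a fixed point theorem for actions with a compact invariant set on
complete spaces with a conical geodesic bicombing. Lawson and Lim \cite{LL}
showed that the iteration converges for a nonexpansive mean on a complete
space, provided that the mean is also a strict contraction in each variable.
All of these results rely on strict contraction.

We ask whether nonexpansiveness alone forces a fixed point. Some hypothesis on
$X$ is needed, because every operation is nonexpansive for the discrete metric.
The obstruction is not only a matter of divisibility: Carvalho and Krokhin
\cite{CK} used the alternating group $A_5$ to construct a finite algebra that
has cyclic operations of every arity and whose automorphisms have no common
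fixed point. We show that connectedness is enough. The fixed point need not lie
in the closed hull of a given orbit (Remark \ref{tripod}), so it cannot in
general be found by averaging over that orbit.

In Section \ref{sec2} we construct towers of cyclic covers of a wedge of
circles, in which a given $\Gamma$--valued holonomy becomes trivial away from a
well separated forest. The tools are the voltage graphs of Gross \cite{Gr} and a
first moment estimate for random covers, in the spirit of \cite{AL}.

In Section \ref{sec3} we prove the main result, Theorem \ref{main}.
Connectedness is used to spread the remaining holonomy thinly around the
forest, and the mean is used to descend the tower. We then show that for a
finite group acting on a complete length space the Lipschitz constant may be
slightly larger than $1$, treat graphs, and give examples showing that the
hypotheses are needed.

In Section \ref{sec4} we apply the main result to spaces of operations. This
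gives a necessary and sufficient condition for nonexpansive operations on a
compact space, one of which is a cyclic mean, to generate a symmetric mean in
$k$ variables.

\section{Towers of Cyclic Covers}\label{sec2}

Throughout this section we fix an integer $n\geq 2$, a group $\Gamma$ and a
nonempty finite subset $\Sigma\subset\Gamma$.

\subsection{Admissible Graphs}

A graph $G$ has a finite vertex set $V$ and a finite edge set $E$. Each edge $e$
has an origin $o(e)$, a terminus $t(e)$ and a label $\gamma(e)\in\Sigma$. Loops
and multiple edges are allowed, and $G$ need not be connected. Paths, cycles and
distances ignore orientations. The \emph{girth} is the least length of a cycle;
a loop is a cycle of length $1$, and two parallel edges form a cycle of
length $2$. The \emph{rose} has one vertex and one loop for each element of
$\Sigma$.

Let $P$ be a finite abelian group and $c:E\to P$ any function. The graph $G^c$
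has vertex set $V\times P$ and edge set $E\times P$. The edge $(e,i)$ goes from
$(o(e),i)$ to $(t(e),i+c(e))$ and has label $\gamma(e)$. The projection
$G^c\to G$ is a covering map. When $P=\Z/n$ we call the passage from $G$ to $G^c$
a \emph{cyclic step}. When $P=(\Z/n)^j$ it is a succession of $j$ cyclic steps,
one for each coordinate of $c$.

\begin{definition}
A graph is \emph{admissible of height $h$} if it is obtained from the rose by
$h$ cyclic steps. \hfill $\diamondsuit$
\end{definition}

\begin{lemma}\label{girth}
The girth of $G^c$ is at least that of $G$. There are admissible graphs of
arbitrarily large girth.
\end{lemma}

\begin{proof}
A covering map sends paths without backtracking to paths without backtracking.
If such a path visits a vertex twice then it contains a cycle. This gives the
first statement.

Now take $P=(\Z/n)^E$ and let $c(e)$ be the basis vector indexed by $e$. A cycle
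in $G^c$ whose length equals the girth of $G$ would project to a cycle of $G$,
traversed once. The signed sum of $c$ along that cycle is nonzero, so none of its
lifts is closed. Thus this choice of $c$ increases the girth, and we can
repeat it.
\end{proof}

\subsection{Frames}

Let $\rho$ be a bi--invariant pseudometric on $\Gamma$, and let $\delta\geq 0$.
For the rest of the section we assume that $\Gamma$ has a finite
\emph{$\delta$--dense} subset, that is, a finite subset within distance at most
$\delta$ of every element. For finite $\Gamma$ one may take the discrete metric
and $\delta=0$.

\begin{definition}
A \emph{frame} on $G$ is a function $g:V\to\Gamma$. An edge $e$ is \emph{good}
for $g$ if
$$
\rho\bigl(g(t(e)),\,\gamma(e)\,g(o(e))\bigr)\leq\delta,
$$
and \emph{bad} otherwise. \hfill $\diamondsuit$
\end{definition}

The point of the next lemma is that $m$ does not depend on $L$.

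\begin{lemma}\label{sparse}
There is an integer $m\geq 2$ with the following property. For every $L$ there
is an admissible graph of girth greater than $L$, with a frame for which every
subtree with at most $L$ edges contains fewer than $m$ bad edges.
\end{lemma}

\begin{proof}
Choose $P=(\Z/n)^j$ with $j\geq 1$, and a function $\pi:P\to\Gamma$ with
$\delta$--dense image. We do not ask that $\pi$ be a homomorphism. Put $N=|P|$
and choose $m\geq 2$ so that
\begin{equation}\label{choice-m}
N\,(1-1/N)^m<1.
\end{equation}

Let $G$ be an admissible graph of girth greater than $L$, and $g$ any frame on
it. By a \emph{cluster} we mean a pair $(T,B)$, where $T$ is a subtree with at
most $L$ edges and $B$ is a set of $m$ bad edges of $T$. We show that if there is
a cluster, then some $G^c$ has a frame with fewer clusters. In view of Lemma
\ref{girth}, finitely many repetitions then prove the lemma.

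Set $c(e)=0$ on the good edges. On the bad edges choose the $c(e)\in P$
independently and uniformly at random. Give $G^c$ the frame
$$
g'(v,i):=g(v)\,\pi(i).
$$
Since $\rho$ is right invariant, every lift of a good edge is good. A lift of a
bad edge $e$, going from $(o(e),i)$ to $(t(e),i')$, is good exactly when
\begin{equation}\label{repair}
\rho\bigl(g(t(e))\,\pi(i'),\ \gamma(e)\,g(o(e))\,\pi(i)\bigr)\leq\delta .
\end{equation}
Since $\rho$ is left invariant and $\pi(P)$ is $\delta$--dense, for each $i$ some
$i'$ satisfies (\ref{repair}), and for each $i'$ some $i$ does. Here
$i'-i=c(e)$. So if either endpoint of the lift is prescribed, the lift is good
with probability at least $1/N$.

A subtree of $G^c$ with at most $L$ edges projects injectively to $G$, because
the girth of $G$ exceeds $L$. Bad edges project to bad edges. Hence every cluster
of $G^c$ is a lift of a cluster of $G$.

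Fix a cluster $(T,B)$ of $G$ and a root of $T$. The tree $T$ has $N$ lifts, one
for each vertex over the root. Fix such a vertex, and reveal the values of $c$ on
the edges of $T$ in order of distance from the root. When an edge $e\in B$ is
reached, one endpoint of its lift is already determined by values independent of
$c(e)$. The conditional probability that the lift is bad is therefore at most
$1-1/N$. It follows that all $m$ edges of $B$ lift to bad edges with probability
at most $(1-1/N)^m$.

By (\ref{choice-m}), the expected number of clusters of $G^c$ is less than the
number of clusters of $G$, if the latter is positive. Some choice of $c$
therefore lowers that number.
\end{proof}

\subsection{Separating the Bad Edges}

We now collect the bad edges into trees that are far from each other.

\begin{lemma}\label{forest}
For every $R\geq 1$ there are an admissible graph $G$, a frame $g$ on $G$, and a
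possibly empty subgraph $F\subset G$ such that

{\rm (i)} $F$ is a forest and contains every bad edge;

{\rm (ii)} every path of length at most $2R+1$ between two distinct vertices of
$F$ uses an edge of $F$.
\end{lemma}

\begin{proof}
Put $\ell=2R+1$ and $L=2m(\ell+1)$, and take $G$ and $g$ from Lemma
\ref{sparse}. Then
\begin{equation}\label{small}
\begin{gathered}
\text{a connected subgraph with at most $L$ edges is a tree}\\
\text{and has fewer than $m$ bad edges.}
\end{gathered}
\end{equation}
Call a subgraph \emph{short} if it contains all the bad edges and each of its
components satisfies the following condition: its number $b$ of bad edges has
$1\leq b<m$, and its total number of edges is at most $(\ell+1)b-\ell$.

The union of the bad edges is short. Indeed, a component with $m$ or more edges
would contain a connected subgraph with exactly $m$ edges, all bad, contrary to
(\ref{small}); and $b\leq(\ell+1)b-\ell$ for $b\geq1$. Let $F$ be a short
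subgraph with as many edges as possible. It satisfies (i) by (\ref{small}).

Suppose that (ii) fails, and take a shortest path violating it. This path is
embedded and its inner vertices are not in $F$. Add it to $F$. The component
containing it has at most $(\ell+1)(2m-2)+\ell\leq L$ edges, so it is a tree with
fewer than $m$ bad edges. In particular the path joins two different components
of $F$. If these have $b_1$ and $b_2$ bad edges, then the new component has
$b_1+b_2$ bad edges, and at most
$$
\bigl((\ell+1)b_1-\ell\bigr)+\bigl((\ell+1)b_2-\ell\bigr)+\ell
=(\ell+1)(b_1+b_2)-\ell
$$
edges in all. The enlarged subgraph is thus short, contrary to the choice of $F$.
\end{proof}

\section{Fixed Points}\label{sec3}

Now let $\Gamma$ act by isometries on $X$, and let $\mu$ be an equivariant cyclic
mean in $n$ variables. Given a graph $G$ as above and a function $y:V\to X$, put
$$
\err(y):=\max_{e\in E}\ d\bigl(y(t(e)),\,\gamma(e)\,y(o(e))\bigr).
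$$
On the rose a function is a single point $x$, and its error is
$\max_{\gamma\in\Sigma}d(x,\gamma x)$.

\begin{lemma}\label{descent}
Suppose that $\mu$ is $\kappa$--Lipschitz and that $G$ is admissible of height
$h$. For every $y:V\to X$ there is a point $x$, obtained from the values of $y$
by repeated application of $\mu$, such that
$$
\max_{\gamma\in\Sigma}d(x,\gamma x)\leq\kappa^h\err(y)
\qquad\text{and}\qquad
d(x,z)\leq\kappa^h\max_{v\in V}d(y(v),z)\ \text{ for all } z\in X.
$$
\end{lemma}

\begin{proof}
It suffices to undo one cyclic step. Let $y$ be defined on the vertices of $H^c$,
where $c$ takes values in $\Z/n$. For a vertex $v$ of $H$ set
$$
\bar y(v):=\mu\bigl(y(v,0),\dots,y(v,n-1)\bigr).
$$
Let $e$ be an edge of $H$. Cyclic invariance and equivariance give, respectively,
$$
\bar y(t(e))=\mu\Bigl(\bigl(y(t(e),i+c(e))\bigr)_{i}\Bigr)
\qquad\text{and}\qquad
\gamma(e)\,\bar y(o(e))=\mu\Bigl(\bigl(\gamma(e)\,y(o(e),i)\bigr)_{i}\Bigr).
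$$
The $i$-th arguments are the two points compared along the edge $(e,i)$. Hence
$\err(\bar y)\leq\kappa\err(y)$. Since $z=\mu(z,\dots,z)$, we also have
$d(\bar y(v),z)\leq\kappa\max_i d(y(v,i),z)$.
\end{proof}

The following lemma produces functions of small error. It makes no use of $\mu$.

\begin{lemma}\label{spread}
Let $\rho$ and $\delta$ be as in Section {\rm \ref{sec2}}, let $R\geq1$, and let
$G$ be given by Lemma {\rm \ref{forest}}. Let $Y\subset X$ be
$\Gamma$--invariant and $x_0\in Y$. Suppose that

{\rm (a)} each point of $\Gamma x_0$ is joined to $x_0$ by an
$\varepsilon$--chain in $Y$ with $R$ steps;

{\rm (b)} if $\rho(\alpha,\beta)\leq\delta$ then $d(\alpha z,\beta z)\leq\delta$
for all $z\in Y$.

\noindent
Then there is a function $y:V\to Y$ with $\err(y)\leq\varepsilon+\delta$.
\end{lemma}

\begin{proof}
Let $g$ and $F$ be as in Lemma \ref{forest}. Since $F$ is a forest, we can assign
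elements $f(k)\in\Gamma$ to its vertices $k$ so that $f(t(e))=\gamma(e)f(o(e))$
for every edge $e$ of $F$. For each vertex $k$ of $F$ use (a) to choose an
$\varepsilon$--chain in $Y$,
$$
z^k_0=g(k)^{-1}f(k)\,x_0,\quad z^k_1,\quad\dots,\quad z^k_R=x_0 .
$$
Let $r(v)$ be the distance in $G$ from a vertex $v$ to $F$, possibly infinite.
When $r(v)\leq R$ choose a vertex $k(v)$ of $F$ nearest to $v$. Define
$$
z(v):=\begin{cases} z^{k(v)}_{r(v)} & \text{if } r(v)\leq R,\\
x_0 & \text{if } r(v)>R,\end{cases}
\qquad\text{and}\qquad y(v):=g(v)\,z(v).
$$
At a vertex $k$ of $F$ we have $y(k)=f(k)x_0$. So the edges of $F$ contribute
nothing to $\err(y)$.

Let $e$ be an edge outside $F$, from $v$ to $w$. We claim that
$d(z(v),z(w))\leq\varepsilon$. If one of $r(v)$, $r(w)$ exceeds $R$ then the other
is at least $R$, and $z(v)=z(w)=x_0$. Otherwise consider a shortest path from
$k(v)$ to $v$, followed by $e$, followed by a shortest path from $w$ to $k(w)$. It
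has length at most $2R+1$ and uses no edge of $F$. By Lemma \ref{forest}(ii),
$k(v)=k(w)$. As $|r(v)-r(w)|\leq1$, the points $z(v)$ and $z(w)$ are equal or
consecutive members of one chain. This proves the claim.

The edge $e$ is good, by Lemma \ref{forest}(i). So (b) and the claim give
\begin{align*}
d\bigl(y(w),\gamma(e)y(v)\bigr)
&\leq d\bigl(g(w)z(w),\gamma(e)g(v)z(w)\bigr)+d\bigl(z(w),z(v)\bigr)\\
&\leq\delta+\varepsilon . \qedhere
\end{align*}
\end{proof}

In the next theorem the hypothesis on orbits holds if $\Gamma$ is a compact group
acting continuously. It also holds for any $\Gamma$ if $X$ is compact.

\begin{theorem}\label{main}
Let $\Gamma$ act by isometries on a metric space $X$, with all orbits totally
bounded. Suppose that $X$ has an equivariant nonexpansive cyclic mean.

{\rm (1)} If $X$ is well--chained, in particular if it is connected, then
$\Gamma$ has orbits of arbitrarily small diameter.

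{\rm (2)} If $X$ is compact, then every $\Gamma$--invariant connected component
of $X$ contains a fixed point of $\Gamma$.

{\rm (3)} If $X$ is a complete length space, then $\Gamma$ has a fixed point.
\end{theorem}

\begin{proof}
We begin with (1). Fix $x_0\in X$ and $\varepsilon>0$. Choose a finite
$\varepsilon$--dense subset of $\Gamma x_0$, and join each of its points to $x_0$
by an $\varepsilon$--chain. Let $Y$ be the union of the orbits of the finitely
many points on these chains. Then $Y$ is invariant and totally bounded, and
condition (a) of Lemma \ref{spread} holds for some $R$.

Define
$$
\rho(\alpha,\beta):=\sup_{z\in Y}d(\alpha z,\beta z).
$$
This pseudometric is left invariant because $\Gamma$ acts by isometries, and right
invariant because $Y$ is invariant. It is also totally bounded. To see that, let
$\eta>0$, partition $Y$ into finitely many nonempty sets of diameter at most
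$\eta$, and choose a point in each. If $\alpha$ and $\beta$ send each chosen point
into the same part, then $\rho(\alpha,\beta)\leq3\eta$. This divides $\Gamma$ into
finitely many classes.

Take $\delta=\varepsilon$, and let $\Sigma$ be a finite $\varepsilon$--dense
subset of $(\Gamma,\rho)$. Condition (b) of Lemma \ref{spread} is clear. Lemmas
\ref{spread} and \ref{descent} give a point $x$, obtained from points of $Y$ by
means of $\mu$, with $d(x,\gamma x)\leq2\varepsilon$ for all $\gamma\in\Sigma$.
The set
$$
\{z\in X\mid d(\alpha z,\beta z)\leq\rho(\alpha,\beta)
\text{ for all }\alpha,\beta\in\Gamma\}
$$
contains $Y$, and it is closed under $\mu$ because $\mu$ is equivariant and
nonexpansive. Hence it contains $x$. Since $\Sigma$ is $\varepsilon$--dense, we
conclude that $D(x)\leq3\varepsilon$.

For (2), let $C$ be an invariant component. The set $\mu(C^n)$ is connected and
contains $C$, so it equals $C$. By (1) the infimum of $D$ on $C$ is $0$. As $D$ is
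continuous and $C$ is compact, the infimum is attained.

For (3), suppose that $D(x_0)>0$, and follow the proof of (1) with
$\varepsilon=D(x_0)/6$. We may take the chains along paths of length at most
$2D(x_0)$. Then all of $Y$ is within $3D(x_0)$ of $x_0$. By the second estimate of
Lemma \ref{descent}, the resulting point $x_1$ satisfies
$$
D(x_1)\leq\tfrac12D(x_0)\qquad\text{and}\qquad d(x_0,x_1)\leq3D(x_0).
$$
On repeating this we either reach a fixed point, or obtain a Cauchy sequence along
which $D$ tends to $0$. The limit of that sequence is fixed.
\end{proof}

In the proof of (3) we only needed to halve $D$. For a finite group one graph does
this for all spaces at once, and that leaves some room in the Lipschitz constant.

\begin{theorem}\label{gap}
For every finite group $\Gamma$ and every $n\geq2$ there is a constant $\kappa>1$
with the following property. If $\Gamma$ acts by isometries on a complete length
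space that has an equivariant $\kappa$--Lipschitz cyclic mean in $n$ variables,
then $\Gamma$ has a fixed point.
\end{theorem}

\begin{proof}
Apply Lemma \ref{forest} with $\Sigma=\Gamma$, the discrete metric, $\delta=0$ and
$R=8$. Let $h$ be the height of the resulting graph, and choose $\kappa>1$ with
$\kappa^h\leq2$. These choices depend only on $\Gamma$ and $n$.

Suppose that $D(x_0)>0$. Join each point of $\Gamma x_0$ to $x_0$ by a path of
length at most $2D(x_0)$, and cut it into $8$ equal parts. Let $Y$ be the union of
the orbits of the division points, endpoints included. Then $Y$ is within
$3D(x_0)$ of $x_0$, and Lemma \ref{spread} applies with $\varepsilon=D(x_0)/4$.
Lemma \ref{descent} gives $x_1$ with $D(x_1)\leq D(x_0)/2$ and
$d(x_0,x_1)\leq6D(x_0)$. We finish as in Theorem \ref{main}(3).
\end{proof}

The argument also works at the fixed scale $\varepsilon=1$. Recall that a
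\emph{weak near--unanimity operation} is an idempotent operation $w$, in at least
two variables, with
$$
w(y,x,\dots,x)=w(x,y,\dots,x)=\dots=w(x,\dots,x,y).
$$

\begin{theorem}\label{clique}
Let $X$ be the vertex set of a connected graph, with the path metric, and let
$\Gamma$ be a group of automorphisms with finite orbits. If $X$ has an equivariant
nonexpansive cyclic mean, then some orbit of $\Gamma$ is a clique. If $X$ is
finite, an equivariant nonexpansive weak near--unanimity operation suffices.
\end{theorem}

\begin{proof}
Fix $x_0$ and join each point of $\Gamma x_0$ to $x_0$ by an edge path. Let $Y$ be
the union of the orbits of the vertices of these paths, and define $\rho$ as in the
proof of Theorem \ref{main}. Since $Y$ is finite, $\Gamma$ has a finite $0$--dense
subset $\Sigma$. Lemmas \ref{spread} and \ref{descent}, with $\varepsilon=1$ and
$\delta=0$, give a point $x$ with $d(x,\gamma x)\leq1$ for $\gamma\in\Sigma$. Two
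elements of $\Gamma$ that agree on $Y$ also agree at $x$. Hence $D(x)\leq1$.

For the last statement we use the theorem of Barto and Kozik \cite{BK} that a
finite idempotent algebra with a Taylor term, in particular one with a weak
near--unanimity term, has a cyclic term in at least two variables. Compositions of
equivariant nonexpansive idempotent operations again have those three properties.
\end{proof}

\begin{remark}\label{hypotheses}{\rm
Connectedness cannot be dropped. The mean $\mu(a,b)=-a-b$ on $\Z/3$ is nonexpansive
for the discrete metric and commutes with translations. Nor is it enough that the
orbits be bounded. The probability vectors in $\ell^1(\Z)$ form a complete length
space with the arithmetic mean, and every orbit of the shift has diameter $2$.}
\hfill $\diamondsuit$
\end{remark}

\begin{remark}\label{solenoid}{\rm
The constant $1$ is optimal in parts (1) and (2) of Theorem \ref{main}, even for
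$\Gamma=\Z/3$. Let $X$ be the dyadic solenoid, the compact connected group of
sequences $(z_k)_{k\geq0}$ of complex numbers of modulus $1$ with $z_{k+1}^2=z_k$.
Put
$$
d(z,w)=\sup_k2^{-k}|z_k-w_k|\qquad\text{and}\qquad\mu(z,w)_k=z_{k+1}w_{k+1}.
$$
Then $\mu$ is a $4$--Lipschitz mean. For the metric $d^a$ with $0<a\leq1$ it is
$4^a$--Lipschitz, and $4^a\to1$ as $a\to0$. Translations are isometries and commute
with $\mu$. If $\omega$ is a primitive cube root of unity, translation by
$(\omega,\omega^2,\omega,\omega^2,\dots)$ has order $3$ and no fixed point.}
\hfill $\diamondsuit$
\end{remark}

\begin{remark}\label{tripod}{\rm
The fixed point may lie outside the closed hull of an orbit. Let $X$ be the tripod
obtained from $\Z/3\times[0,1]$ by identifying the three points $(a,0)$. Let the
distance from $(a,s)$ to $(b,t)$ be $|s-t|$ if $a=b$ and $\max(s,t)$ otherwise, and
put
$$
\mu\bigl((a,s),(b,t)\bigr)=\bigl(-a-b,\ \min(s,t)\bigr).
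$$
This mean is nonexpansive. For two outputs with the same first coordinate, that
follows from the corresponding property of $\min$. If their first coordinates
differ, then so do those of a pair of corresponding inputs, and the distance between
those inputs is at least the larger of the heights of the outputs. The group $\Z/3$
rotates $X$ and fixes only the center, while the orbit $\Z/3\times\{1\}$ is closed
under $\mu$.}
\hfill $\diamondsuit$
\end{remark}

\begin{remark}\label{centre}{\rm
Spherical midpoints are not nonexpansive for the spherical metric. Thus our results
do not settle the fixed point question for convex subsets of spherical buildings
studied in \cite{BL} and \cite{BMR}.}
\hfill $\diamondsuit$
\end{remark}

\section{An Application to Symmetric Means}\label{sec4}

In \cite{EH}, \cite{ALM} and \cite{LL} the symmetric means come first, and fixed
points of finite groups are a consequence. Theorem \ref{main} allows us to argue in
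the other direction, because a symmetric mean is a fixed point of a symmetric group
acting on a space of operations.

Let $X$ be compact, and let $\cM$ be a set of nonexpansive idempotent operations on
$X$ that contains a cyclic mean $\mu$. A \emph{term} is an operation obtained by
composing members of $\cM$ and coordinate projections. The \emph{hull} of a subset of
$X$ is the set of values of terms with arguments in that subset. Let $\cT_k$ be the
closure, in the supremum metric, of the set of terms in $k$ variables. Its members are
idempotent and nonexpansive, so $\cT_k$ is compact by the Arzel\`a--Ascoli Theorem.

\begin{lemma}\label{diameter}
The hull of $\{u,v\}$ has diameter $d(u,v)$.
\end{lemma}

\begin{proof}
For a term $s$ and a point $p$ we have $p=s(p,p)$, hence
$d(s(u,v),p)\leq\max(d(u,p),d(v,p))$. Apply this first with $p=u$ and $p=v$, and then
with $p$ an arbitrary point of the hull.
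\end{proof}

\begin{lemma}\label{connected}
If the hull of every pair of points has connected closure, then every $\cT_k$ is
connected.
\end{lemma}

\begin{proof}
The hull of a pair is dense in a connected set, so it is well--chained. Fix
$\varepsilon>0$. We claim that for every finite $A\subset X^2$ there is a sequence of
binary terms $t_0,\dots,t_R$, going from the first projection to the second, whose
values at each pair in $A$ form an $\varepsilon$--chain.

For empty $A$ the two projections will do. Suppose that the claim holds for $A$, and
let $(a,b)$ be another pair. For each $i$ put $u=t_{i-1}(a,b)$ and $v=t_i(a,b)$.
Choose an $\varepsilon$--chain $s_0(u,v),\dots,s_q(u,v)$ in the hull of $\{u,v\}$,
where the $s_j$ are terms and $s_0$ and $s_q$ are the first and second projections.
Replace the step from $t_{i-1}$ to $t_i$ by the sequence of terms $s_j(t_{i-1},t_i)$.
The new steps have size at most $\varepsilon$ at $(a,b)$ by construction, and at each
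pair in $A$ by Lemma \ref{diameter}. This proves the claim.

If $A$ is $\varepsilon$--dense in $X^2$ for the maximum metric, then the $t_i$ form a
$3\varepsilon$--chain in $\cT_2$. For $\phi,\psi\in\cT_k$ the operations
$t_i(\phi,\psi)$ then form a $3\varepsilon$--chain from $\phi$ to $\psi$ in $\cT_k$.
So $\cT_k$ is well--chained, and being compact it is connected.
\end{proof}

We can now state the criterion.

\begin{theorem}\label{symmetric}
Let $k\geq2$, and let the symmetric group $S_k$ act on $\cT_k$ by permuting the
variables. Then $\cT_k$ contains a symmetric mean if and only if $S_k$ leaves a
connected component of $\cT_k$ invariant. This is so for every $k$ if the hull of each
pair of points of $X$ has connected closure.
\end{theorem}

\begin{proof}
The group $S_k$ acts on $\cT_k$ by isometries, and its fixed points are the symmetric
means in $\cT_k$. Applying $\mu$ pointwise gives a nonexpansive cyclic mean on $\cT_k$
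that commutes with this action. The component of a fixed point is invariant, and
Theorem \ref{main}(2) gives the converse. The last statement follows from Lemma
\ref{connected}.
\end{proof}

\end{document}
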